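\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^{2}}
\newcommand{\Pd}{\check{\mathbb{P}}^{2}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}


\begin{document}

\title{Flat webs of degree one and the inflection divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beltr\'an, Falla Luza and Mar\'{\i}n proved that the dual web of a degree $3$ foliation on the projective plane, saturated or not, is flat as soon as its curvature has no pole along the Gauss image of the inflection divisor. We prove this criterion in every degree $d\le 8$ and show that it is false in degree $9$. In arbitrary degree we prove it under an assumption on either the inflection lines or the singularities. The main tool is a residue formula for the curvature.

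\bigskip

\noindent{\sc R\'esum\'e.}
Le crit\`ere de platitude de Beltr\'an, Falla Luza et Mar\'{\i}n pour le tissu dual d'un feuilletage de degr\'e $3$, satur\'e ou non, reste vrai en tout degr\'e $d\le 8$ et devient faux en degr\'e $9$. Nous l'\'etablissons en degr\'e quelconque sous une hypoth\`ese portant soit sur les tangentes d'inflexion, soit sur les singularit\'es. L'outil principal est une formule de r\'esidus pour la courbure.
\end{abstract}

\maketitle

\section*{Introduction}

A generic line is tangent to a degree $d$ foliation $\FF$ of $\PP$ at $d$ points. By projective duality these points define a $d$-web of degree one on $\Pd$, the Legendre transform $\Leg\FF$. Mar\'{\i}n and Pereira \cite{MarPer} began the study of the foliations for which this web is flat, that is, has zero curvature.

The curvature $K(\Leg\FF)$ is a rational $2$-form with poles in the discriminant. Part of the discriminant comes from the inflection divisor $I(\FF)$ through the Gauss map $\GG$, and part of it from the singularities of $\FF$. The main theorem of Beltr\'an, Falla Luza and Mar\'{\i}n \cite[Theorem~4.1]{BFM} says that for $d=3$ only the first part matters: if $\Sing(\FF)$ has no multiple components and $K(\Leg\FF)$ is holomorphic along $\GG(I(\FF))$, then $\Leg\FF$ is flat. The foliation need not be saturated, so reducible webs are included. Bedrouni and Mar\'{\i}n later classified the saturated foliations of degree $3$ with flat dual web \cite{BM21}. In higher degree the criterion was known, as far as we are aware, only for special classes. These include homogeneous foliations \cite[Theorem~3.1]{BM18} and reduced convex foliations \cite{MarPer}, possibly multiplied by invariant curves \cite{B24}. General local criteria for the holomorphy of the curvature are given in \cite{CDQL,MarPer,BM24,B26}.

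The purpose of this paper is to determine how far the criterion extends. We prove that \emph{it holds in every degree $d\le 8$, with no further hypothesis, and that it fails for $d=9$}. We also prove it in every degree under either of two assumptions, one on the lines with several multiple tangencies and one on the singular points of multiplicity at least three; see Theorem~\ref{main}. The second assumption covers the saturated homogeneous foliations and all foliations whose singularities have multiplicity at most two.

Rather than examining the components of the discriminant one at a time, we compute the curvature. The residue theorem on a line $\ell$ moves the computation from the tangency points of $\ell$ to the points where $\ell$ meets the non invariant part $\Gamma$ of $I(\FF)$. The result depends on a single rational $1$-form $\rho$ on $\Gamma$, and the singularities enter only through the poles of $\rho$. Such a pole requires three tangency points to come together. Holomorphy along $\GG(\Gamma)$ imposes two linear conditions on the poles, which is enough to eliminate two groups of three points but not three groups. This is where the number nine comes from.

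In Section~1 we fix the notation. In Section~2 we prove the residue formula and describe the polar parts of the curvature. In Section~3 we apply the formula to multiples of the Fermat foliation, and obtain counterexamples in all degrees $d\ge 9$ with $d\equiv 1,2\pmod 4$. In Section~4 we prove the main theorem, and extend to every degree the geometric characterization of flatness in \cite[Corollary~4.1]{BFM}. One computation is left to the Appendix.

Our counterexamples are not saturated. We do not know whether the criterion can fail for a saturated foliation. Such a foliation would have degree at least nine and would violate both assumptions above.

\section{Foliations, dual webs and curvature}

\subsection{Foliations and their tangencies}

A foliation $\FF$ of degree $d\ge3$ is given in an affine chart by a polynomial vector field $f\cdot(A\partial_x+B\partial_y)$ with $A$ and $B$ coprime. The field $A\partial_x+B\partial_y$ defines the \textbf{saturation} $\FF'$. The curve $C=\{f=0\}$ is always assumed to be reduced, and $d=\deg\FF'+\deg C$. \emph{Invariant} will mean invariant by $\FF'$. If $\deg\FF'=0$ then $\Leg\FF$ is an algebraic web, hence flat, so we assume $\deg\FF'\ge1$. Put
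$$P=B/A,\qquad Q=y-xP,\qquad X=\partial_x+P\partial_y,\qquad J=X(P).$$
We give the line $\ell=\{y=px+q\}$ the coordinates $(p,q)$, so that the \textbf{Gauss map} is $\GG=(P,Q)$. The line of $\Pd$ dual to a point $s$ is denoted by $\check s$.

The \textbf{inflection divisor} is $I(\FF)=I(\FF')+3C$, where $I(\FF')$ has affine equation $A^3J=0$. It contains every invariant line \cite{Per}. We denote by $\Gamma$ the union of the non invariant components of $I(\FF)$. The Gauss map is non constant on each of them. A form is \emph{holomorphic along} a set if it has no pole at the generic point of any curve in that set. Thus the isolated points of $\GG(I(\FF))$, which come from invariant lines, impose no condition, as in \cite{BFM}.

A chart is \textbf{admissible} if the line at infinity is not contained in $I(\FF)$ and $A$ does not vanish identically on any component of $I(\FF)$. Generic charts are admissible, and we use no others. The polynomial
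$$\Phi(p,q,x)=\big(f\,(B-pA)\big)(x,px+q)$$
has degree $d$ in $x$. Its roots $x_1,\dots,x_d$ are the abscissas of the \textbf{tangency points} of $\ell$ with $\FF$. These are the points of $\ell\cap C$ and the tangency points with $\FF'$, among which we count the singular points of $\FF'$ on $\ell$. The web $\Leg\FF$ is defined by the forms $\omega_i$, or by the vector fields $Y_i$, where
$$\omega_i=dq+x_i\,dp,\qquad Y_i=\partial_p-x_i\partial_q .$$
We write $\Delta$ for its discriminant.

We shall use the classical relation of Reiss. If $\xi_1,\dots,\xi_m$ are the abscissas of the points where $\ell$ meets an affine algebraic curve, then $\sum\xi_i$ is an affine function of $q$, as the two leading coefficients of their equation show. Hence
\begin{equation}\label{reiss}
\textstyle\sum_i\partial_q^2\xi_i=0 .
\end{equation}

\subsection{The curvature}

For each triple of indices there is a unique $1$-form $\eta_{ijk}$ such that $d((x_j-x_k)\omega_i)=\eta_{ijk}\wedge(x_j-x_k)\omega_i$ for every ordering of the triple. Equivalently,
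\begin{equation}\label{eta}
\eta_{ijk}(Y_i)=Y_i\log(x_j-x_k)-\partial_qx_i .
\end{equation}
The sum $\eta=\sum_{i<j<k}\eta_{ijk}$ is rational, and the \textbf{curvature} is
$$K(\Leg\FF)=d\eta=\kappa\,dp\wedge dq .$$
It is holomorphic outside $\Delta$, so it vanishes if and only if it is holomorphic along $\Delta$; see \cite{CDQL,MarPer}.

Let $e_1^{i}$ and $e_2^{i}$ be the first two elementary symmetric functions of the $d-1$ quantities $1/(x_i-x_j)$, $j\ne i$. Put
$$\sigma=\sum_i x_i,\qquad \varphi_i=Y_i(x_i),\qquad \theta_i=\varphi_i\big(e_2^{i}\,\omega_i-(d-2)\,e_1^{i}\,dp\big).$$
The next lemma rearranges a known expression for $\eta_{ijk}$, cf.\ \cite[\S2]{BM24}.

\begin{lemma}\label{sum}
We have $K(\Leg\FF)=\binom{d-1}{2}\,\partial_q^2\sigma\,dp\wedge dq+\sum_i d\theta_i$.
\end{lemma}

\begin{proof}
We claim that
\begin{multline*}
\eta_{123}=d\log\big((x_1-x_2)(x_2-x_3)(x_3-x_1)\big)-\partial_q(x_1+x_2+x_3)\,dp\\
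+\sum_{i=1}^3\varphi_i\left(\frac{\omega_i}{(x_i-x_j)(x_i-x_k)}-\Big(\frac1{x_i-x_j}+\frac1{x_i-x_k}\Big)dp\right),
\end{multline*}
where $\{i,j,k\}=\{1,2,3\}$. Indeed, $Y_1\log(x_1-x_j)=\frac{\varphi_1-\varphi_j}{x_1-x_j}+\partial_qx_j$, and the second line takes the value $-\sum_{j=2,3}\frac{\varphi_1-\varphi_j}{x_1-x_j}$ on $Y_1$. So the right hand side satisfies \eqref{eta} for $i=1$, and by symmetry for all $i$. Now add over all triples and differentiate.
\end{proof}

\section{Inflection divisor versus curvature}

\subsection{A residue formula}

Define rational functions $c_j$ and $E_j$ of $(x,y)$ by
$$\Phi(P,Q,x+t)=c_1t+c_2t^2+c_3t^3+\cdots,\qquad E_1=c_2/c_1,\qquad E_2=c_3/c_1 .$$
With $U=fA$, the left hand side is $U(x+t,y+Pt)\,\big(P(x+t,y+Pt)-P\big)$. Its two factors are
\begin{gather*}
U+t\,XU+\tfrac{t^2}{2}(X^2U-JU_y)+\cdots,\\
tJ+\tfrac{t^2}{2}(XJ-JP_y)+\tfrac{t^3}{6}\big(X^2J-P_y\,XJ-3J\,X(P_y)\big)+\cdots .
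\end{gather*}
Hence $c_1=UJ$ and
\begin{equation}\label{E}
\begin{aligned}
E_1&=\frac{XU}{U}+\frac{XJ}{2J}-\frac{P_y}{2},\\
E_2&=\frac{X^2U-JU_y}{2U}+\frac{XU}{U}\Big(\frac{XJ}{2J}-\frac{P_y}{2}\Big)+\frac{X^2J-P_y\,XJ}{6J}-\frac{X(P_y)}{2}.
\end{aligned}
\end{equation}
On the line $\ell$ we consider the rational $1$-form
$$\Theta=\left(\frac{E_2}{(P-p)^2}+(d-2)\,\partial_y\Big(\frac{E_1}{P-p}\Big)\right)\bigg|_{y=px+q}dx .$$
The expression $A\,\Phi(P,Q,x+At)$ is a polynomial in $(x,y,t)$, and its coefficient of $t$ is $fA^3J$. So $AE_1$ and $A^2E_2$ are regular outside $I(\FF)$. It follows that the affine poles of $\Theta$ lie on $I(\FF)$ or on $\{B-pA=0\}$.

\begin{lemma}\label{tang}
Let $\ell$ be generic. If $x_i$ corresponds to a point of $C$, then $\theta_i=0$. If it corresponds to a tangency point with $\FF'$, then $d\theta_i=(\Res_{x_i}\Theta)\,dp\wedge dq$.
\end{lemma}

\begin{proof}
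Applying $Y_i$ to $f(x_i,px_i+q)=0$ gives $\varphi_i=0$. Applying it to $P(x_i,px_i+q)=p$ gives $J\varphi_i=1$. In the second case $J$ is the derivative of $P-p$ along $\ell$ at the tangency point, and $E_1,E_2$ take the values $e_1^i,e_2^i$ there. Therefore
$$\theta_i=\Res_{x_i}\Big(\frac{E_2\,dx}{P-p}\Big)dq+\Res_{x_i}\Big(\frac{(xE_2-(d-2)E_1)\,dx}{P-p}\Big)dp .$$
We differentiate under the contour integral. On functions of $(x,px+q)$ the operator $\partial_p-x\partial_q$ vanishes and $\partial_q$ acts as $\partial_y$, and the result follows.
\end{proof}

For an irreducible component $Z$ of $\Gamma$, let $\varepsilon\in\{0,1\}$ and $k\ge0$ be the vanishing orders of $f$ and $J$ along $Z$. We say that $Z$ is \textbf{simple} if $\varepsilon+k=1$.

\begin{lemma}\label{local}
There are a rational $1$-form $\rho$ on $\Gamma$ and constants $c_Z$ with the following properties. Put
$$\Psi=\frac{\rho}{(P-p)^2\,(y-px-q)}$$
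on $\Gamma$, and $\Psi=0$ on the invariant components of $I(\FF)$.
\begin{enumerate}[\rm(i)]
\item If a generic line $\ell$ meets a component $Z$ of $I(\FF)$ at a point $n$ of abscissa $\xi$, then $\Res_n\Theta=\Res_n\Psi+c_Z\,\partial_q^2\xi$.
\item At a generic point $(x,y)$ of a component $Z$ of $\Gamma$, the root $x$ of $\Phi(P,Q,\cdot)$ is double if $Z$ is simple, and at least triple otherwise.
\item On a simple component, with $a=\varepsilon+k/2$,
\begin{equation}\label{rho1}
\rho=a\Big(\frac{c_3}{c_2}\,(dy-P\,dx)-(d-2)\,dP\Big).
\end{equation}
If the other $d-2$ roots $x_l$ of $\Phi(P,Q,\cdot)$ are finite, this reads
\begin{equation}\label{rho2}
\rho=a\sum_l\frac{dQ+x_l\,dP}{x-x_l}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $Z$ is invariant. Then $X^jU/U$ and $X^jJ/J$ are regular along $Z$. The only possible pole in \eqref{E} comes from $-JU_y/2U$, when $Z\subset C$. Since $U_x=-PU_y$ on $Z$, its contribution to $\Res_n\Theta$ is $J/(2(P-p)^3)=-\frac12\partial_q^2\xi$.

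Now let $Z\subset\Gamma$. Near a generic point of $Z$ choose a local equation $g$ with $Xg=1$. By \eqref{E}, up to holomorphic terms,
$$E_1=\frac ag,\qquad E_2=\frac b{g^2}+\frac rg,\qquad\text{where}\quad a=\varepsilon+\frac k2>0,\quad b=\frac{\varepsilon k}{2}+\frac{k(k-1)}6 .$$
The function $r|_Z$ is rational, being the restriction of $(aE_2+b\,XE_1)/E_1$.

Parametrize $Z$ locally and put $u=y'-px'$. The parameter of $n$ has derivative $1/u$ with respect to $q$. For a $1$-form $\gamma$ on $Z$ write $[\gamma]$ for the residue at $n$ of $\gamma/((P-p)^2(y-px-q))$. On $Z$ we have $dg=(y'dx-x'dy)/(y'-Px')$, so the form $dx/g$ on $\ell$ has residue $(y'-Px')/u$. Consequently, for holomorphic $h$,
\begin{align}
\Res_n\frac{h\,dx}{g(P-p)^2}&=[h\,(dy-P\,dx)],\label{r1}\\
\Res_n\partial_y\Big(\frac1{g(P-p)}\Big)dx&=\partial_q\Big(\frac1{P(n)-p}-\frac{x'}u\Big)=-[dP]-\partial_q^2\xi .\label{r2}
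\end{align}
The derivative along $\ell$ is $X-(P-p)\partial_y$. Applied to $1/(g(P-p)^2)$ it gives
$$-\frac1{g^2(P-p)^2}-\frac{2J}{g(P-p)^3}-\partial_y\Big(\frac1{g(P-p)}\Big)+\frac{P_y}{g(P-p)^2},$$
which therefore has no residue. If $b\neq0$ then $k\ge1$, so $J/g$ is holomorphic and $dP=P_y(dy-P\,dx)$ on $Z$. In that case we obtain
\begin{equation}\label{r3}
\Res_n\frac{dx}{g^2(P-p)^2}=2[dP]+\partial_q^2\xi .
\end{equation}
Equations \eqref{r1}--\eqref{r3} prove (i) with
$$\rho=r\,(dy-P\,dx)+\big(2b-(d-2)a\big)\,dP .$$

Along $Z$ the function $c_1=UJ$ vanishes to order $\varepsilon+k$, and $c_2=c_1E_1$ to order $\varepsilon+k-1$. This gives (ii). If $Z$ is simple then $b=0$ and $r=ac_3/c_2$, which gives \eqref{rho1}. Finally $c_3/c_2=\sum_l1/(x-x_l)$ and $dy-P\,dx=dQ+x\,dP$, which gives \eqref{rho2}.
\end{proof}

\begin{proposition}\label{formula}
In any admissible chart, and for a generic line $\ell=\{y=px+q\}$,
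$$K(\Leg\FF)=-\sum_{n\in\ell\cap\Gamma}\Res_n\left(\frac{\rho}{(P-p)^2\,(y-px-q)}\right)dp\wedge dq .$$
\end{proposition}

\begin{proof}
We show in the Appendix that $\Res_\infty\Theta=\binom{d-1}2\partial_q^2\sigma$. By Lemmas~\ref{sum} and~\ref{tang}, $\kappa$ is then the sum of the residues of $\Theta$ at infinity and at the tangency points with $\FF'$. By the residue theorem, $-\kappa$ is the sum of its residues on $\ell\cap I(\FF)$. Apply Lemma~\ref{local}(i), and then \eqref{reiss} on each component.
\end{proof}

\subsection{The polar parts}\label{polar}

Let $\Sigma$ be the finite set of points $s$ with $\check s\subset\Delta$. A \emph{place} of $\Gamma$ is a point of its normalization, to which $\GG$ extends. Let $\LL$ be the finite set of lines $\GG(\gamma)$, where $\gamma$ is a place centered at a point of $\Sigma$.

Here and in Section~4 we work in a generic chart. Then the points of $\Sigma$ are affine and the lines of $\LL$ have finite slope. Moreover the tangency points of a generic line in any component of $\Delta$ are affine, and so are the limits of the tangency points along any branch of $\GG(\Gamma)$ centered at a point of $\LL$.

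Let $\gamma$ be a place with affine center $s=(x_s,y_s)$ and with $P(\gamma)$ finite. Put $\lambda_s=y_s-px_s-q$ and $R_\gamma(p,q)=\Res_\gamma\Psi$. Expanding $1/(y-px-q)$ in powers of $1/\lambda_s$ shows that
\begin{equation}\label{shape}
R_\gamma\in\lambda_s^{-1}\,\CC\big[p,\,(p-P(\gamma))^{-1},\,\lambda_s^{-1}\big].
\end{equation}
For $s\in\Sigma$ let $R_s$ be the sum of the $R_\gamma$ over the places centered at $s$.

Next let $D$ be a component of $\GG(\Gamma)$. It lies in $\Delta$ by Lemma~\ref{local}(ii). Near a generic point, $D$ is a graph $q=Q(p)$. We call the local sections of $\GG:\Gamma\to\GG(\Gamma)$ over $D$ its \textbf{sheets}. Writing $x_i$ and $\rho_i$ for the pull-backs of $x$ and $\rho$ by the sheets, we put
$$\mu_j=\sum_i x_i^j\rho_i=m_j(p)\,dp,\qquad T_D=\frac{m_0'}{Q-q}-\frac{m_1+Q'm_0}{(Q-q)^2}.$$

\begin{lemma}\label{parts}
Along a component $D$ of $\Delta$, the polar part of $\kappa$ is $T_D+R_s$. The first term is present only if $D\subset\GG(\Gamma)$, and the second only if $D$ is a line $\check s$.
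\end{lemma}

\begin{proof}
Let $\ell_0=(p_0,q_0)$ be generic in $D$, and draw a small circle around each place $\gamma$ centered on $\ell_0$. The integral of $\Psi$ over these circles is holomorphic in $\ell$ near $\ell_0$. By Proposition~\ref{formula}, $\kappa$ therefore has the same polar part as the sum of the residues of $\Psi$ at those poles inside the circles which are not on $\ell$.

If $D=\check s$ and $\gamma$ is centered at $s$, then $P(\gamma)\ne p_0$ and the contribution is $R_\gamma$. Any other $\gamma$ is a generic point of $\Gamma$, so it contributes only if $P(\gamma)=p_0$, that is, if $\GG(\gamma)=\ell_0$. It then lies on a sheet, where $y-px-q=(P-p)x_i+Q(P)-q$. Writing $\rho_i=r_i(P)\,dP$, the residue at $P=p$ is $r_i'/(Q-q)-r_i(x_i+Q')/(Q-q)^2$. These residues add up to $T_D$.
\end{proof}

When the web is smooth along $D$, the two equations $T_D=0$ are another form of the local criterion of Bedrouni and Mar\'{\i}n \cite{BM24}.

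We call a point $s$ \textbf{heavy} if $s\in\Sing(\FF')$ and a generic line through $s$ has a tangency of multiplicity at least three with $\FF$ at $s$.

\begin{lemma}\label{light}
If $s\in\Sigma$ is not heavy, then $R_s=0$.
\end{lemma}

\begin{proof}
Put $s$ at the origin, and let $\ell$ vary near a generic line through $s$. The integral of $\Theta$ over a small circle $|x|=\mathrm{const}$ is holomorphic in $\ell$. So is, for each component $Z$ of $I(\FF)$, the sum of the abscissas of the points of $\ell\cap Z$ near $s$. Lemmas~\ref{tang} and~\ref{local}(i) and the preceding proof now show that $R_s\,dp\wedge dq$ is the polar part along $q=0$ of $d\theta$, where $\theta$ is the sum of the $\theta_i$ over the roots tending to $0$. We check that $\theta$ is holomorphic.

If $s\notin\Sing(\FF')$, these roots come from $C$ and $\theta=0$. Otherwise there are one or two of them, and the case of one is clear. Suppose there are two, and put $v=x_1+x_2$, $\delta=x_1-x_2$. Then $v$ is holomorphic and divisible by $q$, and $\delta^2$ is a power of $q$ times a unit. Hence
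$$\varphi_1+\varphi_2=\partial_pv-\tfrac12\partial_q(x_1^2+x_2^2),\qquad
\frac{\varphi_1-\varphi_2}{\delta}=\partial_p\log\delta-\tfrac12(\partial_qv+v\,\partial_q\log\delta)$$
are holomorphic. So $\varphi_1,\varphi_2$ are the values at $x_1,x_2$ of a polynomial with holomorphic coefficients. Write $\Phi=(x-x_1)(x-x_2)W$ with $W$ a unit. For $\{i,j\}=\{1,2\}$,
$$e_1^i=\frac1{x_i-x_j}+\frac{W_x}{W}(x_i),\qquad e_2^i=\frac1{x_i-x_j}\,\frac{W_x}{W}(x_i)+\frac{W_{xx}}{2W}(x_i).$$
Thus each coefficient of $\theta$ has the form $\frac{H_1(x_1)-H_1(x_2)}{x_1-x_2}+H_2(x_1)+H_2(x_2)$, with $H_1,H_2$ holomorphic in $(p,q,x)$. This is holomorphic in $(p,q)$.
\end{proof}

\section{The Fermat case}

Let $\FF_0$ be the Fermat foliation of degree $3$, defined in homogeneous coordinates by $\sum z_i^3\partial_{z_i}$; see \cite{MarPer}. In the chart $z_3=1$ it is given by $(x^3-x)\partial_x+(y^3-y)\partial_y$, and the following facts are immediate.
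\begin{itemize}
\item $I(\FF_0)$ consists of the nine invariant lines $z_i=0$ and $z_i=\pm z_j$.
\item The three vertices and the points $(1:\pm1:\pm1)$ are radial singularities. The other singularities are the six saddles $\{z_i=0,\ z_j=\pm z_k\}$. Up to a common factor, their eigenvalues are $-1$ along $z_j=\pm z_k$ and $2$ along $z_i=0$.
\item The function $z_1^2(z_2^2-z_3^2)/\big(z_2^2(z_1^2-z_3^2)\big)$ is a first integral. Its generic fibers are reduced quartics containing no saddle.
\end{itemize}

The line $L=\{z_1+z_2+z_3=0\}$ contains three saddles $s_i=L\cap\{z_i=0\}$. The invariant line $M_i=\{z_j+z_k=0\}$ contains $s_i$ and no other saddle. Consider the point $o=(1:1:-2)\in L$. Its polar curve, where the tangent line to $\FF_0$ passes through $o$, has equation $(z_1-z_2)N=0$ with
$$N=2z_1z_2(z_1+z_2)+z_3(z_1^2+z_1z_2+z_2^2)-z_3^3 .$$
An invariant component of the polar curve is a line through $o$. A multiple component lies in $I(\FF_0)$, and so is invariant. Since $N(o)=6$, the cubic $\{N=0\}$ is reduced and has no invariant component.

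Multiplying $\FF_0$ by $N$ doubles all the tangency points of a generic line through $o$. Bedrouni and Mar\'{\i}n observed, for smooth webs, that the poles of the curvature cancel when all the roots are double \cite[\S2]{BM24}. We now show that the cancellation survives the addition of the lines $M_i$, although flatness does not.

\begin{proposition}\label{counter}
Let $H$ be the union of $M_1,M_2,M_3$, of any number of generic fibers of the first integral, and possibly of the line $\{z_1=z_2\}$. Let $\FF$ be the foliation with saturation $\FF_0$ and $C=H\cup\{N=0\}$. Then $K(\Leg\FF)$ is non zero and its polar divisor is $\check s_1+\check s_2+\check s_3$. In particular it is holomorphic along $\GG(I(\FF))$. Every degree $d\ge9$ with $d\equiv1,2\pmod4$ occurs.
\end{proposition}

\begin{proof}
Take as line at infinity a generic line $\{z_0=0\}$ through $o$, put $y=(z_1+z_2+z_3)/z_0$, and choose the coordinate $x$ generically. This chart is admissible, $o$ is the horizontal direction, and $L=\{y=0\}$. Up to a constant, $B=(y-y_0)N$, where $y=y_0$ is the line $\{z_1=z_2\}$ and $N$ now denotes the affine equation of the cubic. Let $h$ be an affine equation of $H$.

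Here $\Gamma=\{N=0\}$, with $\varepsilon=1$, $k=0$ and $P=0$. Since $\Phi(0,y,x)=(y-y_0)hN^2$, formula \eqref{rho1} gives $\rho=(h_x/h+N_{xx}/N_x)\,dy$. At a point of $\ell\cap\Gamma$ the residue of $dy/(y-px-q)$ is $N_x/(N_x+pN_y)$. So Proposition~\ref{formula} says that $-p^2\kappa$ is the sum of the residues on $\{N=0\}$ of the form
$$\Big(\frac{h_xN_x}{hN}+\frac{N_{xx}}N\Big)\Big|_{\ell}\,dx .$$
This form is $O(x^{-2})\,dx$ at infinity. Passing to its residues on $\{h=0\}$, we get
\begin{equation}\label{onH}
p^2\kappa=\sum_{n\in\ell\cap H}\Res_n\frac{\tau}{y-px-q},\qquad \tau=\frac{N_x}{N}\,dy\,\Big|_H .
\end{equation}

We apply the residue theorem on the normalization of each component of $H$. On the line $y=y_0$ we have $\tau=0$. On the other components $\tau=B_x\,dy/B$, and $dy/B$ is the time form of the vector field $A\partial_x+B\partial_y$. The time form is holomorphic at regular points of $\FF_0$. At a radial point it has a simple pole, but there $B_x=0$. The curves $H$ and $\{N=0\}$ do not meet at infinity, so at the places at infinity $N_x/N$ vanishes, while $dy/(y-px-q)$ has at most a simple pole. Only the saddles $s_i=(\xi_i,0)$ remain, and \eqref{onH} becomes
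$$p^2\kappa=\sum_{i=1}^3\frac{\Res_{s_i}\tau}{q+p\,\xi_i}.$$

Write $z_i/z_0=\alpha_i(x-\xi_i)+\beta_iy$. Here $\alpha_i\ne0$, because $z_i(o)\ne0$. The separatrices $M_i=\{z_i/z_0=y\}$ and $\{z_i=0\}$ have direction vectors $((1-\beta_i)/\alpha_i,1)$ and $(-\beta_i/\alpha_i,1)$. If $\lambda$ and $-2\lambda$ are the corresponding eigenvalues, then $dB$ takes the values $\lambda$ and $-2\lambda$ on these vectors. Hence $B_x(s_i)=3\lambda\alpha_i$ and $\Res_{s_i}\tau=B_x(s_i)/\lambda=3\alpha_i$.

The identity $\sum z_i/z_0=y$ gives $\sum\alpha_i=\sum\alpha_i\xi_i=0$. Therefore
$$K(\Leg\FF)=\frac3{p^2}\sum_{i=1}^3\frac{\alpha_i}{q+p\,\xi_i}\,dp\wedge dq
=\frac{3\sum_i\alpha_i\xi_i^2}{(q+p\,\xi_1)(q+p\,\xi_2)(q+p\,\xi_3)}\,dp\wedge dq .$$
The $\xi_i$ are distinct, so the numerator is non zero by Vandermonde's determinant. The polar divisor is thus $\check s_1+\check s_2+\check s_3$. The curves in $\GG(I(\FF))$ are $\check o$ and the duals of the non linear components of $H$, and none of them is a line $\check s_i$. With $j$ fibers, the degree of $\FF$ is $9+4j$ or $10+4j$.
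\end{proof}

\section{Main theorem}

We return to the generic chart of \S\ref{polar}. The \emph{initial part} of $\FF$ at a point $s$ is the first non zero homogeneous part of $f\cdot(A\partial_x+B\partial_y)$ at $s$, and $\nu(\FF,s)$ denotes its degree. We consider the following conditions.
\begin{enumerate}[(a)]
\item $d\le8$.
\item On a generic line of each component of $\GG(\Gamma)$, at most two of the tangency points with $\FF'$ are multiple tangency points with $\FF$.
\item No three of the points $s\in\Sing(\FF')$ with $\nu(\FF,s)\ge3$ are collinear, and at none of them is the initial part of $\FF$ divisible by the cube of a linear form.
\end{enumerate}
For instance, (b) holds for every curve $C$ when $\deg\FF'\le2$.

We need three lemmas. For the first two, let $\beta$ be a branch of a component $D$ of $\GG(\Gamma)$, centered at a line $L\in\LL$. For $s\in L$ let $R_{\beta,s}$ be the sum of the $R_\gamma$ over the places lying above $\beta$ and centered at $s$. Thus $R_s=\sum_\beta R_{\beta,s}$ for $s\in\Sigma$. Take as parameter $t$ a root of a local coordinate of $\beta$, so that the sheets and the roots of $\Phi$ become single valued. Then $P$, $Q$ and all the roots lie in $\CC\{t\}$, and the forms $\rho_i$ and $\mu_j$ are meromorphic in $t$.

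\begin{lemma}\label{moments}
If all the $\mu_j$ are holomorphic at $t=0$, then $R_{\beta,s}=0$ for every $s\in L$.
\end{lemma}

\begin{proof}
Fix a generic $(p,q)$. Let $H(t,x)$ be equal to $(P-p)^{-2}\big((P-p)x+Q-q\big)^{-1}$ near $(0,x_s)$, and to zero near the other points $(0,x_i(0))$. The residue of $\sum_iH(t,x_i)\rho_i$ at $t=0$ is a positive integer multiple of $R_{\beta,s}$. It does not change if we replace $H$ by a polynomial in $(t,x)$ which agrees with $H$ to high order at these points. For a polynomial the sum is holomorphic by hypothesis.
\end{proof}

\begin{lemma}\label{centers}
Assume {\rm(a)} or {\rm(b)}. Then there are $v_1,v_2\in\CC\{t\}$ such that $(x_i-v_1)(x_i-v_2)\rho_i$ is holomorphic for every sheet. If $D=\check o$ with $o$ heavy, there is $v\in\CC\{t\}$ such that $(x_i-v)\rho_i$ is holomorphic for every sheet.
\end{lemma}

\begin{proof}
Under (b) there are at most two sheets, and only one if $D=\check o$ with $o$ heavy. We take their abscissas.

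Assume (a), and list the $d$ roots with multiplicity. Call a \emph{cluster} any set of the form $\{m:\ord_t(x_m-x_l)\ge e\}$, with $0\le e\le\infty$, which has at least three elements. Two clusters are either nested or disjoint. Since $d\le8$, there are at most two minimal clusters. Choose roots $v_1,v_2$ so that each minimal cluster contains one of them.

If a sheet lies on a component which is not simple, the roots equal to $x_i$ form a minimal cluster by Lemma~\ref{local}(ii). So $x_i$ equals $v_1$ or $v_2$. If it lies on a simple component, consider a term $(dQ+x_l\,dP)/(x_i-x_l)$ of \eqref{rho2}. The roots $x_m$ with $\ord_t(x_m-x_i)\ge\ord_t(x_l-x_i)$ include $x_l$ and two copies of $x_i$. They form a cluster, which therefore contains some $v_j$. Then $(x_i-v_j)/(x_i-x_l)$ is holomorphic. This proves the first assertion.

If $D=\check o$, then $Q+x_oP=y_o$ is constant, so the terms of \eqref{rho2} with $x_l\equiv x_o$ vanish. When $o$ is heavy, at most five roots are different from the constant $x_o$. They contain at most one minimal cluster, and the same argument applied to these roots gives the second assertion.
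\end{proof}

The last lemma is a local estimate of a known type; compare \cite[Proposition~2.6]{MarPer}, \cite[Proposition~2.1 and Lemma~4.1]{BFM} and \cite{B26}.

\begin{lemma}\label{simplepole}
Let $s\in\Sigma$ with $\check s\not\subset\GG(\Gamma)$, and suppose that the initial part of $\FF$ at $s$ is not divisible by the cube of a linear form. Then $K(\Leg\FF)$ has at most a simple pole along $\check s$, and its residue is the differential of a rational function. If $\nu(\FF,s)\le2$ there is no pole.
\end{lemma}

\begin{proof}
Put $s$ at the origin, and expand the roots as Puiseux series in $q$ near a generic value of $p$. A generic line through $s$ is not in $\GG(\Gamma)$ and is transverse to $C$ away from $s$. So the roots of order zero have distinct limits.

Write the initial part as $g\cdot(A_0\partial_x+B_0\partial_y)$ with $A_0,B_0$ coprime. The initial form of $\Phi$ in $(x,q)$ is $\big(g\,(B_0-pA_0)\big)(x,px+q)$. For generic $p$, the form $B_0-pA_0$ is square free and prime to $g$, and $y-px$ does not divide $g$. So the initial form of $\Phi$ has no triple factor and is not divisible by $q^2$. This has two consequences. There are at most $\nu(\FF,s)$ roots of order $\ge1$, and among any three of them two differ at order exactly $1$. The roots with order in $(0,1)$, if there are any, come from one smooth branch $q=c(p)x^e+\cdots$, so their ratios tend to roots of unity different from $1$.

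Take a triple, numbered so that $\ord x_1\le\ord x_2\le\ord x_3$, and write $\eta_{123}=S\,dp+V\,dq$. By \eqref{eta},
\begin{equation}\label{SV}
S-x_iV=-\frac{x_i}{q}\,\big(a_i+o(1)\big)+O(1),\qquad a_i=\ord(x_j-x_k)+\ord x_i .
\end{equation}
If $\ord x_1<1$, then $\ord(x_1-x_2)=\ord x_1$ and $qV=\frac{a_1x_1-a_2x_2}{x_1-x_2}+o(1)$. The limit does not depend on $p$. Indeed, either $x_2/x_1$ tends to $0$ or to a root of unity, or both roots have order zero and $a_1=a_2=0$. In each case \eqref{SV} with $i=1$ gives $qS\to0$. If $\ord x_1\ge1$, which requires $\nu(\FF,s)\ge3$, the right hand sides of \eqref{SV} are bounded. Using two roots which differ at order $1$, we get $V=O(1/q)$ and $S=O(1)$.

Adding over all triples, the rational form $\eta$ equals $w(p)\,dq/q$ plus a form holomorphic along $\check s$. The function $w$ is rational, and it is constant if $\nu(\FF,s)\le2$. The polar part of $d\eta$ is $dw\wedge dq/q$.
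\end{proof}

\begin{theorem}\label{main}
Let $\FF$ be a foliation of degree $d\ge3$ on $\PP$ whose singular set has no multiple components. Assume that $d\le8$, or that $\FF$ satisfies {\rm(b)} or {\rm(c)}. Then the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\Leg\FF$ is flat;
\item $K(\Leg\FF)$ is holomorphic along $\GG(I(\FF))$;
\item $K(\Leg\FF)$ is holomorphic along $\GG(\Gamma)$.
\end{enumerate}
The bound $8$ is optimal: there is a foliation of degree $9$ which satisfies {\rm(2)} but not {\rm(1)}.
\end{theorem}

\begin{proof}
The last assertion is Proposition~\ref{counter}, and clearly (1) implies (2) and (2) implies (3). Assume (3). By Lemmas~\ref{parts} and~\ref{light}, every polar component of $K(\Leg\FF)$ is a line $\check s\not\subset\GG(\Gamma)$, with $s$ heavy and $R_s\ne0$.

Suppose first that (c) holds. By Lemma~\ref{simplepole} these points satisfy $\nu(\FF,s)\ge3$, the poles are simple, and the residues are exact. No three of the lines $\check s$ are concurrent, so each residue has at most simple poles. An exact rational form on $\mathbb P^1$ with at most simple poles is zero. Hence the curvature has no poles, and it vanishes.

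Suppose now that (a) or (b) holds. Call a point $o$ \emph{special} if it is heavy and $\check o\subset\GG(\Gamma)$. It suffices to show that every $s\in\Sigma$ with $R_s\ne0$ is special.

Let $D$ be a component of $\GG(\Gamma)$ which is not dual to a special point. By Lemmas~\ref{parts} and~\ref{light} we have $T_D=0$. This means that $\mu_0=c\,dP$ and $\mu_1=-c\,dQ$ for a constant $c$. Both forms are holomorphic on any branch $\beta$ of $D$ centered in $\LL$. By Lemma~\ref{centers}, so is
$$\mu_{j+2}-(v_1+v_2)\,\mu_{j+1}+v_1v_2\,\mu_j$$
for every $j\ge0$. Hence all the $\mu_j$ are holomorphic, and $R_{\beta,s}=0$ for all $s$ by Lemma~\ref{moments}.

It remains to treat the lines dual to special points. Fix $L\in\LL$. For a special point $o\in L$, let $\beta(o)$ be the branch of $\check o$ at $L$. Let $\mathcal S$ be the finite set of special points $o\in L$ such that $R_{\beta(o),s}\ne0$ for some $s$.

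Let $o\in\mathcal S$ and take $v$ as in Lemma~\ref{centers}. The form $\rho_i$ is holomorphic unless $x_i(0)=v(0)$. So there is only one such $s$, namely the point of $L$ with abscissa $v(0)$. Denote it by $\pi(o)$. Moreover $\mu_{j+1}-v\mu_j$ is holomorphic for all $j$, so $\mu_0$ has a pole by Lemma~\ref{moments}.

We claim that $o\in\pi(\mathcal S)$. This is clear if $\pi(o)=o$. Otherwise $v(0)\ne x_o$, and therefore
$$\mu_1-x_o\mu_0=(\mu_1-v\mu_0)+(v-x_o)\mu_0$$
has a pole. For $D=\check o$ we have $Q'=-x_o$ and $Q-q=\lambda_o$. Thus the coefficient of $\lambda_o^{-2}$ in $T_{\check o}$, which is $-(m_1-x_om_0)$, has a pole at the slope of $L$. By (3) and Lemma~\ref{parts} we have $T_{\check o}+R_o=0$, so the same is true of the coefficient of $\lambda_o^{-2}$ in $R_o$. Now $L$ is the only line through $o$ with that slope. By \eqref{shape}, there is a branch $\beta$ centered at $L$ with $R_{\beta,o}\ne0$. We have seen that such a branch must be $\beta(o')$ for a special point $o'\in L$. Then $o'\in\mathcal S$ and $\pi(o')=o$, which proves the claim.

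So $\mathcal S\subset\pi(\mathcal S)$. Since $\mathcal S$ is finite, $\pi(\mathcal S)=\mathcal S$. Thus $R_{\beta,s}\ne0$ only when $s$ is special, as required.
\end{proof}

The example of degree $9$ also shows that ``two'' cannot be replaced by ``three'' in condition (b).

We finish with a geometric form of the criterion. Let $n$ be a generic point of a simple component of $\Gamma$, and let $\ell=\GG(n)$. Denote by $n^\perp$ the barycenter of the other $d-2$ tangency points in the affine line $\ell\setminus\{n\}$. Denote by $n^*$ the characteristic point of $\ell$, that is, the point dual to the tangent line of $\GG(\Gamma)$ at $\ell$. The equality $n^\perp=n^*$ is the local barycenter condition of \cite{CDQL,MarPer}. The next result shows that it suffices for flatness, whatever the degree and the singularities. For saturated foliations of degree $3$ this is \cite[Corollary~4.1]{BFM}.

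\begin{corollary}
Let $\FF$ be a foliation of degree $d\ge3$ whose singular set has no multiple components, and suppose that every component of $\Gamma$ is simple. If $n^\perp=n^*$ along $\Gamma$, then $\Leg\FF$ is flat. The converse holds when a generic line of each component of $\GG(\Gamma)$ has only one multiple tangency point.
\end{corollary}

\begin{proof}
The abscissa of $n^*$ is $x^*=-dQ/dP$. Since $\Gamma$ has no invariant component, $(x-x^*)\,dP=dy-P\,dx$ is non zero. By \eqref{rho2},
$$\rho=a\,(x-x^*)\Big(\sum_l\frac1{x-x_l}-\frac{d-2}{x-x^*}\Big)dP .$$
So $n^\perp=n^*$ if and only if $\rho=0$, and the first assertion follows from Proposition~\ref{formula}. Under the assumption of the converse, each component $D$ of $\GG(\Gamma)$ has a single sheet and is not dual to a heavy point. Flatness gives $T_D=0$ by Lemmas~\ref{parts} and~\ref{light}. Hence $(x-x^*)\rho=0$.
\end{proof}

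\section*{Appendix: The residue at infinity}

We prove that $\Res_\infty\Theta=\binom{d-1}2\partial_q^2\sigma$ for a generic line $\ell$.

The point at infinity of $\ell$ is not on $I(\FF)$, and its tangent line is an affine line of slope $p$. So $Q$ is a holomorphic function of $(y/x,1/x)$ near that point. On $\ell$ we have $y/x=p+q/x$, whence
$$x(P-p)=q-Q=h_0-\frac{h_1}{x}+O(x^{-2}),\qquad \partial_qh_0=1,\quad\partial_q^2h_1=0 .$$
Since $\Phi=U(x,px+q)\,(P-p)$, the sum $\sigma$ equals $h_1/h_0$ plus the sum of the roots of $U(x,px+q)$. The latter is affine in $q$. Therefore
$$\partial_q^2\sigma=\frac{2h_1}{h_0^3}-\frac{2\,\partial_qh_1}{h_0^2}.$$

The point at infinity is a simple tangency point of its tangent line. So, as $x\to\infty$ on $\ell$, the other $d-1$ roots of $\Phi(P,Q,\cdot)$ have finite limits. The sum $w$ of these limits depends only on $p$. It follows that
$$E_1=\frac{d-1}{x}+\frac{w}{x^2}+O(x^{-3}),\qquad E_2=\binom{d-1}2\frac1{x^2}+\frac{(d-2)w}{x^3}+O(x^{-4}).$$
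The coefficient of $dx/x$ in $\Theta$ is then
$$\binom{d-1}2\frac{2h_1}{h_0^3}+\frac{(d-2)w}{h_0^2}+(d-2)\,\partial_q\Big(\frac{(d-1)h_1}{h_0^2}+\frac w{h_0}\Big)=-\binom{d-1}2\partial_q^2\sigma .$$
The residue at infinity is the opposite of this coefficient.

\end{document}
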